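\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\title[Equations for surfaces isogenous to a product]
{Surfaces with $p_g=q=1$ isogenous to a product of curves:
the abelian case by explicit equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{prob}{Main Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lr}{\longrightarrow}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\bG}{\overline{G}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}
\subjclass[2020]{14J29 (primary), 14J10, 14H37}
\keywords{Surfaces of general type, hyperelliptic curves, moduli spaces}

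\begin{abstract}
Polizzi showed that the surfaces of general type with $p_g=q=1$ which are
quotients of a product of curves $C\times F$ by a free diagonal action of an
abelian group fall into four families, filling five components of the moduli
space. We give a short proof of this result. The curve $F$ is hyperelliptic of
genus $3$, and the five components correspond to five symmetric configurations
of eight points on $\PP^1$. The curve $C$ is always given by the square root
of $\wp-c$ on a complex torus. These equations yield the classification, the
existence of the surfaces and their moduli, with no enumeration of branching
data or of Hurwitz orbits.
\end{abstract}
\maketitle

\section{Introduction}

Among irregular surfaces of general type, those with $p_g=q=1$ have the
smallest invariants, and quotients of products of curves are one of the main
sources of examples. Let a finite group $G$ act faithfully on two smooth curves
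$C$, $F$ of genus at least $2$. When the diagonal action on $C\times F$ is
free, the surface $S=(C\times F)/G$ is called \emph{isogenous to an unmixed
product}. The general theory is due to Catanese \cite{Ca00}, \cite{Ca03}. Bauer
and Catanese \cite{BaCa03} treated the case where $p_g=q=0$ and $G$ is abelian,
and the first examples with $p_g=q=1$ were found in \cite{Pol06}. This leads to
the

\begin{prob}
Determine the surfaces with $p_g=q=1$ isogenous to an unmixed product with
abelian group, together with their locus in the moduli space.
\end{prob}

Its solution is the main result of Polizzi's paper \cite{Pol08}, and consists
of the two theorems below. Our purpose is to give a simpler proof of both.

\begin{teoA}[see Theorem \ref{classification}]
The surfaces $S=(C\times F)/G$ with $p_g=q=1$, isogenous to an unmixed product
with $G$ abelian, form exactly four families. If the factors are ordered so
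that $F/G\cong\PP^1$, then $g(F)=3$ and the families are
\begin{itemize}
\item[$I.$] $g(C)=3,\quad G=(\ZZ_2)^2$;
\item[$II.$] $g(C)=5,\quad G=(\ZZ_2)^3$;
\item[$III.$] $g(C)=5,\quad G=\ZZ_2\times\ZZ_4$;
\item[$IV.$] $g(C)=9,\quad G=\ZZ_2\times\ZZ_8$.
\end{itemize}
All these surfaces are minimal of general type, with $K_S^2=8$.
\end{teoA}

\begin{teoB}[see Theorem \ref{moduli}]
The surfaces of type $I$, $II$, $IV$ fill one irreducible component of the
moduli space each, of dimension $5$, $4$, $2$ respectively. Those of type $III$
fill two disjoint irreducible components of dimension $3$.
\end{teoB}

The proof in \cite{Pol08} encodes the two actions by generating vectors of $G$.
It excludes genus $2$ by Xiao's results on genus $2$ fibrations, and then
solves the Riemann--Hurwitz equation of $F\to\PP^1$ case by case. For the
moduli, it works out the action of the mapping class group of a twice punctured
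torus and computes, for each group, the orbits of pairs of generating vectors.
Carnovale and Polizzi \cite{CP09} later completed the classification for
arbitrary $G$ with the help of a computer; for the abelian case they refer to
\cite{Pol08}. The nonabelian examples and the study of the paracanonical system
in \cite{Pol08} are separate results, which we do not discuss.

We find the equations of the two curves instead. The key observation is that
$G$ contains an involution $\sigma$ acting freely on the genus $3$ curve $F$.
This forces $F$ to be hyperelliptic, so $G$ induces on $\PP^1$ a cyclic group
or a Klein four-group permuting eight points. A cyclic group must permute them
freely, so its order is $2$, $4$ or $8$; a four-group can permute them in two
ways. These are the five components. In each case $\sigma$ splits off from $G$,
and this gives a single equation for $C$. Irreducibility and dimensions are
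then read off from the parameters.

Several ingredients come from earlier work. Identity \eqref{RH}, and the remark
that an abelian cover cannot have just one branch point, are in \cite{Pol08}.
The divisibility argument that we combine with them is used in \cite{CP09} for
the other factor. It is classical that an \'etale double cover of a genus $2$
curve is hyperelliptic (see for instance \cite[Section 2]{BO19}). The five
octics that we obtain are known normal forms, see \cite[Table 1]{GSS} and, for
type $II$, \cite{BS23}. Automorphisms of hyperelliptic curves were used to
construct surfaces isogenous to a product in \cite{Par03} and \cite{Pol06}, the
latter including type $I$. Related abelian quotients with a genus $3$ factor
and $p_g\geq2$ appear in \cite{Zu01}. Whatever we need from these sources is
proved below. Beyond textbook facts and the existence of the moduli space, we
quote only Catanese's general rigidity theorem. It is needed only for
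Theorem B, and \cite{Pol08} relies on it as well.

Section \ref{background} recalls that theorem. Section \ref{involution}
produces the involution $\sigma$, and Section \ref{building} gives the
equations of $F$ and $C$. Theorems A and B are deduced in Sections
\ref{secclass} and \ref{secmoduli}.

\medskip
\noindent\textbf{Notations and conventions.} We work over $\CC$. Curves and
surfaces are smooth, connected and projective, and an equation of a curve
stands for its smooth projective model. We set $\ZZ_n=\ZZ/n\ZZ$ and
$\zeta_n=e^{2\pi i/n}$. Gieseker's quasiprojective moduli space \cite{Gie77} of
minimal surfaces of general type with $\chi(\mO_S)=1$ and $K_S^2=8$ is denoted
by $\MM$.

\section{Background}\label{background}

Let $S=(C\times F)/G$ be isogenous to an unmixed product. The map
$C\times F\to S$ is \'etale. Hence $K_S$ is ample, so that $S$ is minimal of
general type, and
\begin{equation}\label{invariants}
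\chi(\mO_S)=\frac{(g(C)-1)(g(F)-1)}{|G|},\qquad K_S^2=8\chi(\mO_S),\qquad
q(S)=g(C/G)+g(F/G).
\end{equation}

\begin{theorem}[Catanese]\label{catanese}
Let $S=(C\times F)/G$ be isogenous to an unmixed product.
\begin{itemize}
\item[$(a)$] The surface $S$ determines the group $G$ and the curves $C$, $F$
with their $G$-actions, up to isomorphism and up to exchanging the factors.
\item[$(b)$] Every surface in the connected component of the moduli space
containing $S$ is isogenous to an unmixed product. It has the form
$(C'\times F')/G$, where $C'$ and $F'$ are $G$-equivariantly homeomorphic to
$C$ and $F$.
\end{itemize}
\end{theorem}

Part $(a)$ is the uniqueness of the minimal realization
\cite[Proposition 3.13]{Ca00}; recall that our actions are faithful on both
factors. Part $(b)$ is contained in \cite[Theorem 3.3 and its proof]{Ca03}.
Both are summarized in \cite[Section 1]{BaCa03}.

We will also use an elementary remark on lattices.

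\begin{lemma}\label{lattice}
Let $H=\ZZ_n$ or $H=(\ZZ_2)^2$. Then $\SL_2(\ZZ)$ acts transitively on the
epimorphisms $\ZZ^2\to H$.
\end{lemma}
\begin{proof}
Recall that $\SL_2(\ZZ)\to\SL_2(\ZZ_n)$ is surjective. An epimorphism onto
$\ZZ_n$ is a unimodular row over $\ZZ_n$, so it equals $(1,0)A$ for some
$A\in\SL_2(\ZZ_n)$. An epimorphism onto $(\ZZ_2)^2$ is a matrix in
$\mathrm{GL}_2(\ZZ_2)=\SL_2(\ZZ_2)$.
\end{proof}

\section{Surfaces with $p_g=q=1$ isogenous to a product}\label{involution}

By \eqref{invariants}, the condition $p_g=q=1$ means that, up to exchanging the
factors,
\begin{equation}\label{conditions}
E:=C/G\ \text{ has genus }1,\qquad F/G\cong\PP^1,\qquad
|G|=(g(C)-1)(g(F)-1).
\end{equation}
From now on the factors are ordered in this way.

\begin{proposition}\label{sigma}
Assume that $p_g=q=1$ and that $G$ is abelian. Then $g(F)=3$, and $C\to E$ has
exactly two branch points. All the points over them have the same stabilizer
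$\langle\sigma\rangle$, where $\sigma$ is an involution with no fixed points
on $F$.
\end{proposition}
\begin{proof}
Let $\sigma_1,\dots,\sigma_s\in G$ be the local monodromies at the branch
points of $C\to E$, and let $n_j\geq2$ be the order of $\sigma_j$. By
\eqref{conditions}, the Riemann--Hurwitz formula
$2g(C)-2=|G|\sum(1-1/n_j)$ reads
\begin{equation}\label{RH}
2=\sum_{j=1}^s\frac{g(F)-1}{n_j}\,(n_j-1).
\end{equation}
The group $\langle\sigma_j\rangle$ fixes a point of $C$, so it acts freely on
$F$, and therefore $n_j$ divides $g(F)-1$. Thus each summand in \eqref{RH} is a
product of two positive integers. Moreover $\sigma_1\cdots\sigma_s$ is a
commutator, hence trivial, so $s\neq1$. It follows that $s=2$ and that both
summands equal $1$, that is, $n_1=n_2=g(F)-1=2$. Finally $\sigma_1\sigma_2=1$
gives $\sigma_1=\sigma_2=:\sigma$.
\end{proof}

\section{The building data}\label{building}

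\subsection{The curve $F$}
In the table below an automorphism of the curve $w^2=f(t)$ is denoted by the
image of the point $(t,w)$. The coefficients $a_j$ are subject only to the
condition that $f$ have distinct roots.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{row} & f(t) & \text{generators of }H & H\\ \hline
I & t^8+a_1t^6+a_2t^4+a_3t^2+1 & (-t,\,w) & \ZZ_2\\
II & (t^4+a_1t^2+1)(t^4+a_2t^2+1) & (-t,\,w),\ \ (1/t,\,w/t^4) & (\ZZ_2)^2\\
III_1 & (t^4+a_1t^2+1)(t^4-1) & (1/t,\,iw/t^4) & \ZZ_4\\
III_2 & t^8+a_1t^4+1 & (it,\,w) & \ZZ_4\\
IV & t^8+1 & (\zeta_8t,\,w) & \ZZ_8
\end{array}
\end{equation}

\begin{proposition}\label{curveF}
Consider the triples $(F,G,\sigma)$, where $F$ is a curve of genus $3$,
$G\subset\mathrm{Aut}(F)$ is an abelian group with $F/G\cong\PP^1$, and
$\sigma\in G$ is an involution without fixed points. Up to isomorphism, they
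are precisely the triples
\[
F\colon\ w^2=f(t),\qquad \sigma(t,w)=(-t,-w),\qquad
G=\langle\sigma\rangle\times H,
\]
with $f$ and $H$ as in a row of \eqref{table}.
\end{proposition}
\begin{proof}
Let $(F,G,\sigma)$ be such a triple. If $F$ were not hyperelliptic, its
canonical model would be a plane quartic and $\sigma$ would come from a linear
involution of $\PP^2$. Such an involution fixes a line pointwise, and the line
would meet $F$. So $F$ is hyperelliptic. Let $\tau$ be the hyperelliptic
involution. The group $\mathrm{Aut}(F)$ acts on $F/\langle\tau\rangle=\PP^1$
with kernel $\langle\tau\rangle$, and we write $\bG$ for the image of $G$.

Since $\sigma\neq\tau$, we can choose a coordinate $t$ in which $\sigma$
induces $t\mapsto-t$. Neither $0$ nor $\infty$ is a branch point of $t$, since
$\sigma$ would fix the only point above it. Hence $F$ has an equation
$w^2=f(t)$, where $f$ is monic with eight distinct nonzero roots, permuted by
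$\bG$. In particular $f$ is even. We have $\sigma(t,w)=(-t,-w)$, because the
other lift $(-t,w)$ fixes the points over $0$. We are still free to rescale
$t$, if we rescale $w$ accordingly. Every element of $\bG$ commutes with
$t\mapsto-t$, so it preserves $\{0,\infty\}$ and has the form
$t\mapsto\lambda t$ or $t\mapsto\lambda/t$.

\smallskip
\noindent\textbf{Case 1.} \emph{Only maps $t\mapsto\lambda t$ occur.} Then
$\bG$ is generated by $t\mapsto\zeta_nt$ for some even $n$, and it acts freely
on the eight roots. So $n\in\{2,4,8\}$ and $f$ is a polynomial in $t^n$.
Rescaling $t$ so that $f(0)=1$, we get the polynomials in rows $I$, $III_2$,
$IV$.

We claim that $\tau\in G$. Otherwise $G\cong\bG$ is a cyclic $2$-group, and
each of its nontrivial subgroups contains $\sigma$. Then all stabilizers are
trivial and $F\to F/G\cong\PP^1$ is \'etale, which is absurd.

\smallskip
\noindent\textbf{Case 2.} \emph{Some map $t\mapsto\lambda/t$ occurs.} After
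rescaling we may take it to be $t\mapsto1/t$. This commutes with
$t\mapsto\mu t$ only for $\mu=\pm1$, so $\bG=\{\pm t,\,\pm1/t\}$. The orbits of
$\bG$ in $\CC^*$ are $\{\pm1\}$, $\{\pm i\}$, and orbits of four points, each
of which is the zero set of a polynomial $t^4+at^2+1$. An invariant set of
eight points contains neither of the two short orbits or both of them. This
gives the polynomials in rows $II$ and $III_1$. The lifts of $t\mapsto1/t$ are
$(1/t,\pm w/t^4)$ and $(1/t,\pm iw/t^4)$ respectively.

Again $\tau\in G$. Otherwise $G=\{1,\sigma,\gamma,\sigma\gamma\}$, where
$\gamma$ is an involution lifting $t\mapsto1/t$. The holomorphic form
$\eta=dt/w$ is $\sigma$-invariant, and $\gamma^*\eta$ is a constant multiple of
$t^2\eta$. So $\eta+\gamma^*\eta$ is a nonzero $G$-invariant holomorphic form,
contrary to $F/G\cong\PP^1$.

\smallskip
In both cases, then, $G$ is the full preimage of $\bG$ in $\mathrm{Aut}(F)$.
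The group $H$ in the corresponding row lies in this preimage, has order
$|\bG|=|G|/2$, and does not contain $\sigma$. Hence
$G=\langle\sigma\rangle\times H$.

Conversely, take any row. The formulas show that $\sigma$ and $H$ generate an
abelian group $G=\langle\sigma\rangle\times H$ of automorphisms of $F$. The
involution $\sigma$ has no fixed points: it changes the sign of $w\neq0$ over
$t=0$, and that of $w/t^4\neq0$ over $t=\infty$. In row $III_1$ the generator
of $H$ has square $\tau$, and in the other rows $H$ contains
$\sigma\tau=(-t,w)$. So $\tau\in G$, and $F/G\cong\PP^1$.
\end{proof}

\begin{remark}\label{distinguish}
The group $G$ determines the row, except that $III_1$ and $III_2$ share the
group $\ZZ_2\times\ZZ_4$. This group has only one nontrivial square. In row
$III_1$ it is $\tau$, with eight fixed points; in row $III_2$ it is $(-t,w)$,
with four. So the topological type of the action on $F$ determines the row.
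\end{remark}

\subsection{The curve $C$}
Let $G=\langle\sigma\rangle\times H$ with $H$ as in \eqref{table}, and fix an
epimorphism $\varphi\colon\ZZ^2\to H$. For $z$ in the upper half-plane
$\mathbb{H}$, identify $\Lambda_z=\ZZ+\ZZ z$ with $\ZZ^2$ through the basis
$(1,z)$. Let $\Lambda'_z\subset\Lambda_z$ be the kernel of $\varphi$, and let
$\wp_z$ be the Weierstrass function of $\Lambda_z$. The function $\wp_z-c$ has
two simple zeros on $\CC/\Lambda_z$ exactly when $(z,c)$ lies in
\[
W:=\{(z,c)\in\mathbb{H}\times\CC\ :\ 4c^3-g_2(z)c-g_3(z)\neq0\}.
\]
This is the complement of a hypersurface in $\mathbb{H}\times\CC$, hence a
connected complex manifold of dimension $2$. For $(z,c)\in W$ define a curve
with a faithful $G$-action by
\begin{gather*}
C_{z,c}\colon\quad v^2=\wp_z(u)-c,\qquad u\in\CC/\Lambda'_z,\\
\sigma\cdot(u,v)=(u,-v),\qquad
\varphi(\lambda)\cdot(u,v)=(u+\lambda,v)\quad(\lambda\in\Lambda_z).
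\end{gather*}

\begin{proposition}\label{curveC}
The curve $C_{z,c}$ has genus $|H|+1$, its quotient by $G$ is $\CC/\Lambda_z$,
and $\sigma$ is the only nontrivial element of $G$ with fixed points on it.

Conversely, let $C\to E$ be a $G$-cover of a curve of genus $1$, with exactly
two branch points and with stabilizer $\langle\sigma\rangle$ over both. Then
$C$ is $G$-equivariantly isomorphic to $C_{z,c}$ for some $(z,c)\in W$.
\end{proposition}
\begin{proof}
The double cover $C_{z,c}\to\CC/\Lambda'_z$ has $2|H|$ branch points, and each
element of $G\setminus\langle\sigma\rangle$ induces a nontrivial translation of
$\CC/\Lambda'_z$. This proves the first assertion.

For the converse, let $p_1,p_2\in E$ be the branch points. As $H$ acts freely
on $C$, the double cover $C/H\to E$ is branched exactly at $p_1$ and $p_2$. So
there is an $H$-invariant rational function $v$ on $C$, with $\sigma^*v=-v$,
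such that the function $v^2$ on $E$ has divisor $p_1+p_2-2D$, where $\deg D=1$.
By Riemann--Roch, $D$ is linearly equivalent to a point $o$. Multiplying $v$ by
a function on $E$, we may assume $D=o$. Here $o\neq p_1,p_2$, since $E$ has no
function of degree $1$. Write $E=\CC/\Lambda$ with origin $o$. The space
$H^0(E,\mO_E(2o))$ is spanned by $1$ and $\wp$, so after scaling $v$ we have
$v^2=\wp-c$, with two simple zeros.

On the other hand, $E':=C/\langle\sigma\rangle\to E$ is an \'etale $H$-cover.
So there is an epimorphism $\varphi'\colon\Lambda\to H$ such that
$E'=\CC/\ker\varphi'$ and $\varphi'(\lambda)$ acts as the translation by
$\lambda$. Since $\sigma^*v=-v$, we have $\CC(C)=\CC(E')(v)$. By Lemma
\ref{lattice}, $\Lambda$ has a positively oriented basis $(\omega_1,\omega_2)$
in which $\varphi'$ becomes $\varphi$. Dividing the coordinate of $\CC$ by
$\omega_1$ turns $\Lambda$ into $\Lambda_z$, with $z=\omega_2/\omega_1$. It
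multiplies $\wp$ by a nonzero constant, which we absorb into $v$ and $c$.
\end{proof}

\section{The classification}\label{secclass}

\begin{theorem}\label{classification}
The surfaces with $p_g=q=1$, isogenous to an unmixed product with abelian
group, are precisely the quotients
\[
S=(C_{z,c}\times F)/G,\qquad F\colon\ w^2=f(t),\qquad
G=\langle\sigma\rangle\times H,
\]
where $(z,c)\in W$ and $f$, $H$ are as in a row of \eqref{table}. They are
minimal of general type, with $K_S^2=8$, $g(F)=3$ and $g(C_{z,c})=|H|+1$.
\end{theorem}
\begin{proof}
Let $S=(C\times F)/G$ have $p_g=q=1$ and $G$ abelian. By Proposition
\ref{sigma}, we can apply Proposition \ref{curveF} to $(F,G,\sigma)$ and then
Proposition \ref{curveC} to $C$. So $S$ has the stated form.

Conversely, take $C_{z,c}$, $F$ and $G$ as in the statement. The only
nontrivial element with fixed points on $C_{z,c}$ is $\sigma$, and it has none
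on $F$. So the diagonal action is free. The two quotient curves have genus $1$
and $0$, and $(g(C_{z,c})-1)(g(F)-1)=2|H|=|G|$. Now \eqref{invariants} gives
$p_g=q=1$ and $K_S^2=8$.
\end{proof}

Each row contains polynomials with distinct roots, so each row occurs. Taking
$III_1$ and $III_2$ together as type $III$, we obtain Theorem A.

\begin{remark}
The branching data of $F\to F/G$ are a by-product. Since $\tau\in G$, the
stabilizer of a point over $t$ has the same order as the stabilizer of $t$ in
$\bG$, doubled if $f(t)=0$. For types $I$, $II$, $III$, $IV$ this gives
$(2^6)$, $(2^5)$, $(2^2,4^2)$, $(2,8^2)$, where exponents denote repetition, in
agreement with \cite{Pol08}.
\end{remark}

\section{The moduli spaces}\label{secmoduli}

For each row $X$ of \eqref{table}, let $\MM_X\subset\MM$ be the set of
isomorphism classes of the surfaces that Theorem \ref{classification} attaches
to it.

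\begin{theorem}\label{moduli}
The sets $\MM_I$, $\MM_{II}$, $\MM_{III_1}$, $\MM_{III_2}$, $\MM_{IV}$ are five
distinct connected components of $\MM$. They are irreducible, of dimension $5$,
$4$, $3$, $3$, $2$ respectively.
\end{theorem}
\begin{proof}
The number $k$ of coefficients $a_j$ in the five rows is $3$, $2$, $1$, $1$,
$0$. Let $U_X\subset\CC^k$ be the nonempty Zariski open set where $f$ has
distinct roots. Then $T_X:=U_X\times W$ is a connected complex manifold of
dimension $k+2$. The equations of $F$ and $C_{z,c}$ depend holomorphically on
the parameters, and the branch points of each double cover stay distinct. So
they define smooth families of curves with $G$-action over $T_X$. The quotient
of their fibre product by the free action of $G$ is a smooth family of surfaces
with ample canonical class. It induces a holomorphic map
\[
\mu_X\colon T_X\lr\MM,\qquad \mu_X(T_X)=\MM_X.
\]

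\smallskip
\noindent\emph{Connected components.} The factor $F$ is distinguished from $C$
by the genus of its quotient. So the five sets $\MM_X$ are pairwise disjoint,
by Theorem \ref{catanese}$(a)$ and Remark \ref{distinguish}. By Theorem
\ref{catanese}$(b)$, Theorem \ref{classification} and the same remark, a
connected component of $\MM$ which meets $\MM_X$ is contained in $\MM_X$. Since
$\MM_X=\mu_X(T_X)$ is connected, it is a connected component of $\MM$.

\smallskip
\noindent\emph{Irreducibility.} The preimages of the finitely many irreducible
components of $\MM_X$ are closed analytic subsets covering the connected
manifold $T_X$. One of them must be all of $T_X$, so $\MM_X$ is irreducible.

\smallskip
\noindent\emph{Dimension.} We show that the fibres of $\mu_X$ are at most
countable. By Theorem \ref{catanese}$(a)$, the surface $S$ determines up to
isomorphism the curve $E$ with its two branch points. It also determines the
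pair $(F,\sigma)$, since $\sigma$ is the only nontrivial element of $G$ with
fixed points on $C$.

The pair $(F,\sigma)$ determines the coordinate $t$ up to
$t\mapsto\lambda t^{\pm1}$. The product of the roots of $f$ is $1$ or $-1$, as
prescribed by the row, and this forces $\lambda^8=1$. So there are finitely
many choices for $f$, hence for the $a_j$.

The curve $E$ determines $z$ up to $\SL_2(\ZZ)$. For given $z$, the branch
points in $\CC/\Lambda_z$ are $\pm p$, where $\wp_z(p)=c$. Their difference
$2p$ is unchanged by translations, so it is determined up to the finite group
of automorphisms of $\CC/\Lambda_z$ fixing the origin. This leaves finitely
many choices for $p$, hence for $c$.

Thus $\mu_X\colon T_X\to\MM_X$ is surjective with zero-dimensional fibres, and
$\dim\MM_X=\dim T_X=k+2$.
\end{proof}

The locus of surfaces of type $III$ is $\MM_{III_1}\sqcup\MM_{III_2}$, so
Theorem B follows.

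\end{document}
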